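\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rems}[equation]{Remarks}

\title[Horospherical limit points without unipotent dynamics]
{Horospherical limit points \\ without unipotent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

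\begin{document}

\begin{abstract}
Let $\Gamma$ be an arithmetic group acting on its symmetric space~$X$. By theorems of T.\,Hattori and of G.\,Avramidi and D.\,W.\,Morris, the points of $\partial X$ that fail to be horospherical limit points for~$\Gamma$ are exactly the points at infinity of the $\Q$-split flats. The known proof depends on Dani's theorem on closures of unipotent orbits. We give a short proof that uses only the covering of $X/\Gamma$ by Siegel sets and the discreteness of integer vectors. The extension to non-arithmetic lattices, and the coarse density of horospheres, are also obtained without unipotent dynamics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{defn}[{\cite[Defn.~B]{Hattori}}]
Suppose a group $\Gamma$ acts isometrically (on the right) on a symmetric space~$X$ of noncompact type, and fix $o \in X$. We call $\xi \in \partial X$ a \emph{horospherical limit point} for~$\Gamma$ if no horoball based at~$\xi$ is disjoint from $o\Gamma$.
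\end{defn}

Avramidi and Morris \cite{AM} determined these points whenever $X/\Gamma$ has finite volume. This note gives a simpler proof of their theorem. The essential case is the arithmetic one, so we state it first and leave the others to Section~\ref{NonarithSect}.

\begin{defn} \label{Setting}
Suppose $\GG$ is a connected, semisimple $\Q$-group, $K$ is a maximal compact subgroup of $G = \GG(\R)$, and $X = K \backslash G$.
\begin{enumerate}
\item The quotient $X/\Gamma$ is \emph{arithmetic} if $\Gamma$ is commensurable with $\GG(\Z)$.
\item The \emph{Killing-form metric} is the $G$-invariant metric on~$X$ that is given by the Killing form of~$G$.
\item A flat in~$X$ is \emph{$\Q$-split} if it is an orbit of $\mathbf{T}(\R)^\circ$, for some $\Q$-split torus $\mathbf{T}$ of~$\GG$.
\item A point of $\partial X$ is \emph{rational} if it lies on the boundary of a $\Q$-split flat.
\end{enumerate}
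\end{defn}

In the following theorem, ($\Rightarrow$) is due to Hattori \cite[Thm.~A]{Hattori}. The harder direction ($\Leftarrow$) is due to Avramidi and Morris, and settled a conjecture of W.\,H.\,Rehn. Both directions are proved below.

\begin{thm}[{\cite[Thm.~1.3]{AM}}] \label{MainThm}
Assume $X/\Gamma$ is arithmetic and $X$ has the Killing-form metric. Then $\xi \in \partial X$ is a horospherical limit point for\/~$\Gamma$ if and only if $\xi$ is not rational.
\end{thm}

Our proof of ($\Leftarrow$) imitates the proof that a real number is rational if its Dirichlet approximations have bounded denominators. Reduction theory attaches a rational point to each point far out on the ray toward~$\xi$. If $\xi$ is not horospherical, then the ray escapes at full speed in $X/\Gamma$, and this bounds the heights of these rational points. So the relevant integer vectors repeat, and the repeated vectors describe~$\xi$.

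\begin{rems} \
\begin{enumerate}
\item The proof of ($\Leftarrow$) in \cite{AM} applies Dani's theorem \cite{Dani} on the orbit closures of a maximal unipotent subgroup, together with a description of these closures by parabolic $\Q$-subgroups. It then passes from a parabolic subgroup to a flat, by using a $\Q$-torus that contains a maximal $\R$-split torus, and the cocompactness of the integer points in an anisotropic torus. The $S$-arithmetic version of D.\,W.\,Morris and K.\,Wortman \cite{MW} follows the same plan, with Ratner's theorem in place of Dani's. None of these ingredients is needed here. Nor is the lemma on simple roots that both papers use for ($\Rightarrow$).

\item The only substantial theorem on arithmetic groups that we use is that finitely many Siegel sets cover $X/\Gamma$ (Theorem~\ref{Reduction}). This is the classical result from which one learns that $\Gamma$ is a lattice, so it is already a prerequisite for applying Dani's theorem. We need nothing about how the translates of a Siegel set overlap.

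\item Reduction theory has been applied to geodesic rays by E.\,Leuzinger \cite{Leuzinger} and by L.\,Ji and R.\,MacPherson \cite{JM}, who describe the geodesics of $X/\Gamma$ that are eventually minimizing. (See also \cite{Weiss} for rates of escape.) A ray toward a non-horospherical point is, a priori, minimizing only up to an additive constant. In general manifolds this is a strictly weaker condition; see \cite{DPS}, which also reviews the relation between such rays and limit points.

\item Formulas that express a Busemann function through norms of vectors, such as Lemma~\ref{Formula}, are well known; see \cite[Prop.~II.10.69]{BH}, \cite[\S3.2]{Drutu}, and \cite[Thm.~3.5]{ST}. We prove the version that we need. The contribution of this note is the limiting argument in Section~\ref{MainSect}.
\end{enumerate}
\end{rems}

Section~\ref{PrelimSect} collects standard material. The two directions of Theorem~\ref{MainThm} are proved in Sections~\ref{EasySect} and~\ref{MainSect}. The last two sections are supplements: Section~\ref{NonarithSect} removes the assumption of arithmeticity, and Section~\ref{DenseSect} recovers the uniform coarse density of horospheres that is proved in \cite[Cor.~4.5]{AM}.

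\section{Preliminaries} \label{PrelimSect}

\subsection{Busemann functions}

All geodesic rays have unit speed. The \emph{Busemann function} of a ray~$r$ with endpoint~$\xi$ is
\[ b(x) = \lim_{t \to \infty} \bigl( t - d(x, r(t)) \bigr) . \]
With this choice of sign, $b(r(t)) = t$, and the horoballs based at~$\xi$ are the superlevel sets of~$b$. The function $b$ is $1$-Lipschitz, concave, and~$C^1$, and its gradient is the unit vector that points toward~$\xi$ \cite[\S1.10]{Eberlein}.

Thus $\xi$ is a horospherical limit point exactly when $b$ is unbounded above on~$o\Gamma$. Since $b$ is Lipschitz, this is unaffected by moving~$o$ or by replacing $\Gamma$ with a commensurable group. If $\xi$ is \emph{not} a horospherical limit point, then $b \le C$ on $o\Gamma$ for some~$C$, and hence
\begin{equation} \label{Escape}
d \bigl( r(t), o\Gamma \bigr) \ge t - C \quad \text{for all $t \ge 0$.}
\end{equation}

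\begin{lem} \label{FullSpeed}
Suppose $b$ is a Busemann function based at~$\eta$, and $r$ is any ray. If $b(r(t)) - t$ is bounded below as $t \to \infty$, then $r$ ends at~$\eta$.
\end{lem}

\begin{proof}
Let $\theta$ be the angle at $r(0)$ between $r$ and the ray toward~$\eta$. Concavity gives $b(r(t)) \le b(r(0)) + t \cos\theta$, so $\theta = 0$.
\end{proof}

\subsection{Split flats and reduction theory}

\begin{notation}
Until the end of Section~\ref{MainSect}, we are in the setting of Theorem~\ref{MainThm}, and we assume, as we may, that $\Gamma = \GG(\Z)$. Let
\begin{itemize}
\item $S = \mathbf{S}(\R)^\circ$, where $\mathbf{S}$ is a maximal $\Q$-split torus of~$\GG$,
\item $\fs \subseteq \fg$ be the Lie algebras of $S$ and~$G$,
\item $o \in X$ be a point whose Cartan decomposition $\fg = \fk \oplus \fp$ satisfies $\fs \subseteq \fp$ (and take $K$ to be its stabilizer),
\item $\langle H, Z \rangle = \tr(\ad H \ad Z)$ and $|H| = \langle H, H \rangle^{1/2}$, for $H, Z \in \fp$, and
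\item $\xi_H$ and $b_H$ be the endpoint and the Busemann function of the ray $o \exp(tH)$, for each unit vector $H \in \fs$.
\end{itemize}
\end{notation}

\begin{lem} \label{RatPts}
The rational points are the points $\xi_H q$, where $H$ is a unit vector in~$\fs$ and $q \in \GG(\Q)$.
\end{lem}

\begin{proof}
These are the boundary points of the $\Q$-split flats $oSq = (oq)(q^{-1}Sq)$. If $xT$ is any $\Q$-split flat, then $T \subseteq q^{-1} S q$ for some $q \in \GG(\Q)$, because maximal $\Q$-split tori are conjugate under $\GG(\Q)$ \cite[Thm.~20.9]{BorelLAG}. So $xT$ stays within distance $d(x,oq)$ of $oSq$, and its boundary is contained in that of $oSq$.
\end{proof}

\begin{thm}[Borel {\cite[Thm.~13.1 and Lem.~12.2]{BorelArith}}] \label{Reduction}
There exist a finite set $F \subset \GG(\Q)$ and $R > 0$, such that every point of~$X$ is within distance~$R$ of some point of $oSF\Gamma$.
\end{thm}

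The usual wording is that $G = K S_\tau \omega \, F \, \Gamma$, where $K S_\tau \omega$ is a Siegel set. Here $S_\tau \subseteq S$ is a translated Weyl chamber, and $\omega$ is a compact set for which $\{\, awa^{-1} \mid a \in S_\tau,\ w \in \omega \,\}$ is bounded. This gives the statement above, since $d(oaw, oa) = d(oawa^{-1}, o)$.

\subsection{Busemann functions of rational points}

\begin{notation}
Let $n = \dim \fg$. The group $G$ acts on each $\bigwedge^i \fg$ through~$\Ad$, and we fix $K$-invariant norms on these spaces. Since $\mathbf{S}$ is $\Q$-split, we may also fix a basis of $\fg_\Q$ that consists of eigenvectors for~$\mathbf{S}$.

A numbering $e_1, \ldots, e_n$ of this basis is \emph{adapted} to $H \in \fs$ if the corresponding eigenvalues of $\ad H$ satisfy $\lambda_1 \le \cdots \le \lambda_n$. Given such a numbering, and $1 \le i < n$, let
\begin{itemize}
\item $c_i(H) = \lambda_{i+1} - \lambda_i \ge 0$, and
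\item $v_i$ be the unit vector in the direction of $e_1 \wedge \cdots \wedge e_i$.
\end{itemize}
Note that $v_i$ depends only on the numbering.
\end{notation}

\begin{lem} \label{Discrete}
If $F \subset \GG(\Q)$ is finite, then $\Gamma F^{-1} v_i$ has only finitely many points in any bounded set. In particular, it is bounded away from~$0$.
\end{lem}

\begin{proof}
The vectors in $\Gamma F^{-1} (e_1 \wedge \cdots \wedge e_i)$ are nonzero. Their coordinates are the values of finitely many polynomials over~$\Q$ at integer matrices, so they are rational numbers with a common denominator.
\end{proof}

\begin{lem} \label{Formula}
If $H \in \fs$ is a unit vector, and the numbering is adapted to~$H$, then
\[ b_H(og) = - \sum_{i=1}^{n-1} c_i(H) \log \| g v_i \| \quad \text{for all $g \in G$.} \]
\end{lem}

\begin{proof}
Let $a^t = \exp(tH)$. The Iwasawa decomposition relative to~$H$ \cite[Prop.~2.17.5]{Eberlein} says that $g = k \exp(Z) \, u$, where $k \in K$, $Z \in \fp$ commutes with~$H$, and $a^t u a^{-t} \to e$ as $t \to +\infty$. Since $d(oa^t u, oa^t) \to 0$, we have
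\[ b_H(og) = b_H(o \exp Z) = \lim_{t \to \infty} \bigl( t - |tH - Z| \bigr) = \langle H, Z \rangle . \]

Now consider the sum. If $c_i(H) \ne 0$, then the span of $e_1, \ldots, e_i$ is a sum of full eigenspaces of $\ad H$. So changing the basis within each eigenspace does not affect the sum, and we may assume that each $e_j$ is also an eigenvector of $\ad Z$, with eigenvalue~$\mu_j$. The condition $a^t u a^{-t} \to e$ makes $\Ad u$ upper triangular and unipotent in this basis, so $u v_i = v_i$. Hence $\log \|g v_i\| = \mu_1 + \cdots + \mu_i$. Since $\sum_j \mu_j = \tr \ad Z = 0$, summation by parts gives
\[ - \sum_{i=1}^{n-1} (\lambda_{i+1} - \lambda_i)(\mu_1 + \cdots + \mu_i) = \sum_{j=1}^n \lambda_j \mu_j = \langle H, Z \rangle . \qedhere \]
\end{proof}

\section{Rational points are not horospherical} \label{EasySect}

\begin{prop}[Hattori {\cite[Thm.~A]{Hattori}}] \label{Easy}
A rational point is not a horospherical limit point for\/~$\Gamma$.
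\end{prop}

\begin{proof}
By Lemma~\ref{RatPts}, the point is $\xi_H q$ with $q \in \GG(\Q)$. Then $x \mapsto b_H(x q^{-1})$ is a Busemann function based at this point. Its value at $o\gamma$ is $-\sum_i c_i(H) \log \|\gamma q^{-1} v_i\|$, which is bounded above for $\gamma \in \Gamma$, by Lemma~\ref{Discrete}.
\end{proof}

\section{Non-horospherical points are rational} \label{MainSect}

\begin{thm} \label{Hard}
If $\xi \in \partial X$ is not a horospherical limit point for\/~$\Gamma$, then $\xi$ is rational.
\end{thm}

\begin{proof}
Let
\begin{itemize}
\item $r$ be the ray from $o$ to~$\xi$,
\item $C$ be as in \eqref{Escape}, and
\item $F$ and $R$ be as in Theorem~\ref{Reduction}, with $R$ so large that $d(of, o) \le R$ for all $f \in F$.
\end{itemize}

\emph{Step 1. We find rational Busemann functions that grow at nearly full speed along long segments of~$r$.}
For each positive integer~$m$, choose $Z_m \in \fs$ and $q_m \in F\Gamma$, such that $y_m = o \exp(Z_m) \, q_m$ is within distance~$R$ of $r(m)$. We have $d(y_m, oq_m) = |Z_m|$ and $d(oq_m, o\Gamma) \le R$, so \eqref{Escape} gives
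\[ |Z_m| \ge m - C - 2R . \]
For large~$m$, we may therefore define
\[ H_m = Z_m / |Z_m| \quad \text{and} \quad \beta_m(x) = b_{H_m}(x q_m^{-1}) . \]
The function $\beta_m$ is $1$-Lipschitz, and $\beta_m(y_m) = |Z_m|$. So, with $D = C + 3R$,
\begin{equation} \label{Grow}
\beta_m \bigl( r(t) \bigr) \ge |Z_m| - R - (m - t) \ge t - D \quad \text{for $0 \le t \le m$.}
\end{equation}

\emph{Step 2. The vectors that define these functions repeat.}
Pass to a subsequence, so that $H_m$ converges to a unit vector $H \in \fs$, and a single numbering of the basis is adapted to every~$H_m$. This numbering is also adapted to~$H$, and $c_i(H_m) \to c_i(H)$. By Lemma~\ref{Formula}, the case $t = 0$ of \eqref{Grow} says
\[ \sum_i c_i(H_m) \log \| q_m^{-1} v_i \| \le D . \]
Each summand is bounded below, independently of~$m$, by Lemma~\ref{Discrete}. Hence each summand is also bounded above. Let
\[ I = \{\, i \mid c_i(H) > 0 \,\} . \]
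For $i \in I$, it follows that the sequence $q_m^{-1} v_i$ is bounded, so it takes only finitely many values (Lemma~\ref{Discrete} again). Pass to a subsequence on which it is constant for every $i \in I$, and let $q$ be any one of the remaining~$q_m$. Then
\[ q_m^{-1} v_i = q^{-1} v_i \quad \text{for all $i \in I$ and all remaining~$m$.} \]

\emph{Step 3. We pass to the limit.}
Fix $t \ge 0$, and write $r(t) = og$. By Lemma~\ref{Discrete}, there is some $\epsilon > 0$ (depending on~$g$), such that $\|g q_m^{-1} v_i\| \ge \epsilon$ for all $i$ and~$m$. For $m \ge t$, we see from \eqref{Grow} and Lemma~\ref{Formula} that
\[ t - D \le \beta_m(og) \le - \sum_{i \in I} c_i(H_m) \log \| g q^{-1} v_i \| - \sum_{i \notin I} c_i(H_m) \log \epsilon . \]
As $m \to \infty$, the last sum tends to~$0$, so the right-hand side tends to $b_H(ogq^{-1})$. Thus
\[ b_H \bigl( r(t) q^{-1} \bigr) \ge t - D \quad \text{for all $t \ge 0$.} \]
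By Lemma~\ref{FullSpeed}, the ray $r(t) q^{-1}$ ends at~$\xi_H$. So $\xi = \xi_H q$ is rational.
\end{proof}

Proposition~\ref{Easy} and Theorem~\ref{Hard} together prove Theorem~\ref{MainThm}.

\section{Lattices that are not arithmetic} \label{NonarithSect}

From now on, $\Gamma$ is any lattice in $G = \Isom(X)^\circ$. We will use the Borel Density Theorem, which says that $\Gamma$ is Zariski dense in~$G$ \cite[\S4.5]{Morris}.

\begin{defn}[{\cite[\S5]{AM}}]
A parabolic subgroup is \emph{$\Gamma$-rational} if its unipotent radical meets $\Gamma$ in a lattice. By the Margulis Arithmeticity Theorem \cite{Margulis}, some finite cover of $X/\Gamma$ is a product $\prod_j X_j/\Gamma_j$, in which each factor is
\begin{enumerate}
\item[(a)] arithmetic, or
\item[(b)] compact, or
\item[(c)] noncompact of real rank one.
\end{enumerate}
In these three cases, the \emph{$\Gamma_j$-split} tori are, respectively, the $\Q$-split tori, the trivial torus, and the $\R$-split tori that lie in two distinct $\Gamma_j$-rational, proper, parabolic subgroups. A flat in~$X$ is \emph{$\Gamma$-split} if it is an orbit of a subtorus of $\prod_j S_j$, where each $S_j$ is $\Gamma_j$-split.
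\end{defn}

In case~(c), the role of Theorem~\ref{Reduction} is played by the decomposition of $X/\Gamma$ into a compact part and cusps.

\begin{thm}[Garland--Raghunathan \cite{GR}] \label{Cusps}
Suppose $X$ has rank one and $X/\Gamma$ is not compact. Then there is a nonempty, $\Gamma$-invariant family of pairwise disjoint open horoballs, such that
\begin{itemize}
\item $\Gamma$ acts cocompactly on the complement~$Y$ of their union, and
\item their base points \textup(the \emph{cusps}\textup) are the points of~$\partial X$ whose stabilizers are\/ $\Gamma$-rational.
\end{itemize}
\end{thm}

\begin{prop}[{\cite[Prop.~5.3]{AM}}]
Assume $X/\Gamma$ has finite volume and $X$ has the Killing-form metric. Then $\xi \in \partial X$ fails to be a horospherical limit point for\/~$\Gamma$ if and only if it lies on the boundary of a\/ $\Gamma$-split flat.
\end{prop}

\begin{proof}
Suppose first that there is only one factor. Case~(a) is Theorem~\ref{MainThm}. In case~(b), the inequality \eqref{Escape} is impossible, so every point is horospherical.

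Case~(c) is classical. Take $o \in Y$. Then $o\Gamma$ misses the horoballs of Theorem~\ref{Cusps}, so no cusp is horospherical. Conversely, if $r$ ends at a non-horospherical point, then \eqref{Escape} gives $d(r(t), Y) \ge t - C'$ for some~$C'$. So $r(t)$ eventually stays in one of the horoballs, at depth at least $t - C'$, and Lemma~\ref{FullSpeed} shows that $r$ ends at a cusp. Finally, the nontrivial $\Gamma$-split flats are the geodesics that join two cusps. Every cusp is an endpoint of such a geodesic, because $\Gamma$, being Zariski dense, fixes no point of~$\partial X$.

In general, we may assume $\Gamma = \prod_j \Gamma_j$. A ray toward~$\xi$ has the form $\bigl( r_j(a_j t) \bigr)_j$, where $r_j$ is a ray in~$X_j$, $a_j \ge 0$, and $\sum_j a_j^2 = 1$. Its Busemann function is $\sum_j a_j b_j(x_j)$, where $b_j$ is the Busemann function of~$r_j$. This is bounded above on $\prod_j o_j \Gamma_j$ if and only if $b_j$ is bounded above on $o_j\Gamma_j$ whenever $a_j > 0$. By the case of one factor, this says that $r_j$ ends on the boundary of a $\Gamma_j$-split flat whenever $a_j > 0$. Equivalently, $\xi$ lies on the boundary of a product of such flats.
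\end{proof}

\section{Coarse density of horospheres} \label{DenseSect}

The dynamical proof in \cite{AM} also shows that the horospheres based at a horospherical limit point are uniformly coarsely dense in $X/\Gamma$. This can be deduced directly from the definition. The device of using finitely many elements of~$\Gamma$ to achieve uniform transversality is borrowed from H.\,Abels, G.\,A.\,Margulis, and G.\,A.\,Soifer \cite{AMS}.

\begin{prop}[{\cite[Cor.~4.5 and Prop.~5.3]{AM}}]
If $\xi$ is a horospherical limit point for the lattice\/~$\Gamma$, then there exists $C > 0$, such that every\/ $\Gamma$-orbit in~$X$ comes within distance~$C$ of every horosphere based at~$\xi$.
\end{prop}

\begin{proof}
Let $b$ be the Busemann function of the ray from $o$ to~$\xi$. The distance from $x$ to the horosphere $b^{-1}(t)$ is $|b(x) - t|$, so we must show that $b(y\Gamma)$ is coarsely dense in~$\R$, uniformly for $y \in X$.

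First let $y = o$. The set $b(o\Gamma)$ is unbounded above by assumption. By Poincar\'e recurrence, some ray whose initial vector~$v$ satisfies $db(v) < 0$ returns, at arbitrarily large times, to a fixed distance from~$o\Gamma$. Concavity gives $b \to -\infty$ along this ray, so $b(o\Gamma)$ is also unbounded below. Its gaps are bounded, because $\Gamma$ is finitely generated \cite[\S4.7]{Morris}, and $|b(os\gamma) - b(o\gamma)| \le d(os,o)$ for each generator~$s$. So $b(o\Gamma)$ is coarsely dense.

For general~$y$, let
\begin{itemize}
\item $K$ be the stabilizer of~$o$,
\item $oA$ be a maximal flat with $\xi$ on its boundary, where $A$ is a maximal $\R$-split torus,
\item $P \supseteq A$ be a minimal parabolic subgroup that fixes~$\xi$, so $G = KP$ and $b(xp) = b(x) + b(op)$ for $x \in X$ and $p \in P$,
\item $N^-$ be the unipotent radical of the opposite parabolic subgroup containing~$A$, and
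\item $A^+$ be the closed Weyl chamber in which $u \mapsto aua^{-1}$ does not expand~$N^-$, so $G = KA^+K$.
\end{itemize}
The big cell $N^- P \cong N^- \times P$ is Zariski open. Hence, for all $k, k' \in K$, there exists $\delta \in \Gamma$, such that $k \delta k' = u p'$ with $u \in N^-$ and $p' \in P$. The same~$\delta$ works in a neighborhood of $(k,k')$, and $K \times K$ is compact, so $u$ and~$p'$ can always be taken from fixed compact sets.

Write $y = oak$ with $a \in A^+$ and $k \in K$. Given $\gamma \in \Gamma$, write $\gamma = k'p$ with $k' \in K$ and $p \in P$, and choose $\delta$, $u$, and~$p'$ as above. Since $d(oau, oa) = d(oaua^{-1}, o)$ is uniformly bounded, we have
\[ b(y \delta \gamma) = b(oau\,p'p) = b(oau) + b(op') + b(op) = b(oa) + b(o\gamma) + O(1) , \]
with an error that is bounded independently of $y$ and~$\gamma$. So a uniform neighborhood of $b(y\Gamma)$ contains a translate of the coarsely dense set $b(o\Gamma)$.
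\end{proof}

\end{document}
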